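\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CR}{\mathcal R}
\newcommand{\CN}{\mathcal N}
\newcommand{\CF}{\mathcal F}
\newcommand{\CU}{\mathcal U}
\newcommand{\CT}{\mathcal T}
\newcommand{\bK}{\mathbf K}
\newcommand{\vol}{{\rm vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\renewcommand{\k}{{\bf k}}

\title[Deformation quantization over local fields]{Deformation Quantization over local fields:\\ $K$-theory and optimal estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gayral and Jondreville extended Rieffel's deformation $A\mapsto A_\theta$ to actions of vector spaces over a non-Archimedean local field, and observed that it can change $K$-theory. For every such field, we classify the pairs of finitely generated groups which occur as $(K_*(A),K_*(A_\theta))$. In characteristic zero they are the isomorphic pairs, so that Rieffel's invariance theorem holds for $\Q_p^d$ whenever both sides are finitely generated. In characteristic $2$, every pair of countable groups occurs. Without finite generation, we obtain complete answers after inverting $p$, and also when the action on $K$-theory is trivial. The construction we use covers all characteristics and all bilinear forms, and gives the Calder\'on-Vaillancourt estimate with the optimal exponent.
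\end{abstract}

\maketitle

{\small{\bf Keywords:} Rieffel deformation, Local fields, Equivariant Kasparov theory, Calder\'on-Vaillancourt estimate}

\tableofcontents

\section{Introduction}

Rieffel's theory \cite{Ri} deforms a $C^*$-algebra along an action of $\R^d$. Two facts account for much of its usefulness: the deformed algebras form a continuous field, and they all have the same $K$-theory \cite{Ri2}. In \cite{GJ}, Gayral and Jondreville built the analogous theory for actions of $\k^{2d}$, where $\k$ is a non-Archimedean local field of characteristic different from $2$ and the parameter $\theta$ lies in the ring of integers. Their construction of $A_\theta$ rests on a Calder\'on-Vaillancourt estimate with $2d+1$ derivatives. They proved that the fields $(A_{\gamma\theta^2})_\theta$ are continuous. They also showed that the invariance of $K$-theory is lost, because $C_0(\k^{2d})$ deforms to the compact operators.

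Part of this is covered by general theories. Kasprzak \cite{Ka} deforms actions of any locally compact Abelian group, and his construction has been extended in \cite{BNS,NT}. Buss and Echterhoff \cite{BE} proved that continuous families of twists on an exact group give continuous fields. Existence and qualitative continuity are therefore known for all parameters. The situation is different for $K$-theory. The invariance theorems of \cite{BNS,BE,Ya} require a homotopy of cocycles. On $\k^n$ the commutator of a cocycle takes its values in the roots of unity, so it is constant along a homotopy, and these theorems apply to no nontrivial deformation. The noncommutative solenoids of Latr\'emoli\`ere and Packer \cite{LP} show that $K_0$ can really depend on a $p$-adic parameter. We know of no general result relating $K_*(A)$ to $K_*(A_\theta)$.

Our main purpose is to find the relations between these two groups, and to prove that there are no others. Let $p$ be the residue characteristic of $\k$, let $V=\k^n$, and take as parameter any matrix $\Theta\in M_n(\k)$ with $\Theta\ne\Theta^t$. Our main result (Theorem \ref{MAIN}) says which finitely generated $\Z/2$-graded groups $M,N$ occur as $K_*(A)$ and $K_*(A_\Theta)$ for some action of $V$:
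\begin{itemize}
\item In characteristic zero, they occur if and only if $M\simeq N$.
\item In characteristic $p$, they occur if and only if $M[1/p]\simeq D\oplus M'$ and $N[1/p]\simeq D\oplus N'$, where $M'$ and $N'$ are modules over $\Z[e^{2\pi i/p}]$.
\end{itemize}
For $p=2$ the last condition is empty. In characteristic $2$ we show that even finite generation is irrelevant.

This follows from classifications which hold for all countable groups. The group $V$ acts on $K$-theory, and we write $M_V$ for the coinvariants of a $V$-module $M$.
\begin{itemize}
\item There is a natural isomorphism $K_*(A_\Theta)_V[1/p]\simeq K_*(A)_V[1/p]$. If $\Theta-\Theta^t$ is invertible, this is the only relation between the $V$-modules $K_*(A)[1/p]$ and $K_*(A_\Theta)[1/p]$ (Theorem \ref{AWAY}).
\item Suppose that $V$ acts trivially on both groups, as $\R^d$ always does. In characteristic $p$ there is no further relation (Theorem \ref{CHARP}). In characteristic zero there is exactly one: the $K$-groups with coefficients in $\Q_p/\Z_p$ are isomorphic (Theorem \ref{CHAR0}).
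\end{itemize}

The proofs use a description of $A_\Theta$ as a limit of cocycle twists by finite groups. This description also settles the analytic side of \cite{GJ} (Theorem \ref{CV}). The Fr\'echet deformation and its $C^*$-norm exist with no restriction on the characteristic, the dimension or the parameter. The number of derivatives needed to bound the deformed norm is exactly the rank of $\Theta$, and we find the best constant at each frequency scale. The norm of a regular element is a H\"older function of $\Theta$ of every order.

Section 2 constructs $A_\Theta$ and identifies it with Kasprzak's algebra. Section 3 contains the estimates and the comparison with \cite{GJ}. Section 4 treats $K$-theory with $p$ inverted, and Section 5 treats integral $K$-theory.

\section{The deformation as a limit of finite twists}

\subsection{Setting and notations}

Let $\CO$ be the ring of integers of $\k$, $\varpi$ a uniformizer and $q=|\varpi|^{-1}$ the cardinality of the residue field. Fix a character $\Psi$ of $\k$ which is trivial on $\CO$ but not on $\varpi^{-1}\CO$. We identify $V=\k^n$ with its dual $\hat V$ through $\langle x,\xi\rangle=\Psi(\sum x_i\xi_i)$. In this section only, we also allow $V=\k^n\times\Z/p$.

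The letters $H$ and $G$ denote compact open subgroups of $V$. The Haar measure is normalized so that their volumes are powers of $p$. A \emph{$V$-algebra} is a $C^*$-algebra $A$ with a continuous action $\alpha$ of $V$. Averaging over $H$ gives a contraction $E_H$ onto the fixed point algebra $A^H$, and $A^\infty:=\bigcup_HA^H$ is dense in $A$.

The parameter is a continuous homomorphism $\Theta:\hat V\to V$, for instance a matrix in $M_n(\k)$. With $\Theta^t$ its transpose, we set
$$
\sigma(\xi,\eta):=\langle\Theta\xi,\eta\rangle=\langle\Theta^t\eta,\xi\rangle,\qquad
\Omega:=\Theta-\Theta^t,\qquad H^\#:=H+\Omega H^\perp .
$$
We call $(H,G)$ \emph{adapted} if $G\supset H+\Theta H^\perp+\Theta^tH^\perp$. In that case $\Theta G^\perp\subset H$, and $\sigma$ descends to the finite $p$-group $F:=H^\perp/G^\perp$, which is the dual of $G/H$.

A \emph{$\sigma$-representation} of $F$ is a map $\pi$ to the unitary matrices of some size, with $\pi(c)\pi(c')=\sigma(c,c')\pi(c+c')$. The commutator of $\sigma$ is $\langle\Omega\,\cdot,\cdot\rangle$, and the annihilator of its radical in $F$ is $H^\#/H$. The classical theory of projective representations of finite Abelian groups therefore gives the following. The irreducible $\sigma$-representations have dimension $[H^\#:H]^{1/2}$, a power of $p$. The group $\hat F=G/H$ acts transitively on their classes by multiplication, with stabilizer $H^\#/H$.

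\subsection{The deformed product and its norm}

For an adapted pair, $A^H$ is graded by $F$, the component of degree $c$ of $a$ being
$$
a_c:=|F|^{-1}\sum_{x\in G/H}\overline{\langle x,c\rangle}\,\alpha_x(a).
$$
We twist this graded algebra in the usual way (compare \cite{Ya}):
\begin{equation}
\label{twist}
a\star b:=\sum_{c,c'\in F}\sigma(c,c')\,a_cb_{c'},\qquad
a^\dagger:=\sum_{c\in F}\sigma(c,c)\,(a_c)^*.
\end{equation}
Passing to a smaller $H$ and a larger $G$ only refines the decomposition of $a$ and $b$, along cosets on which $\sigma$ is constant. Hence \eqref{twist} is well defined on $A^\infty$.

\begin{prop}
\label{DEF}
$(A^\infty,\star,\dagger)$ is a $*$-algebra with a unique $C^*$-norm $\|.\|_\Theta$. Its completion $A_\Theta$ has the following properties.

(i) It is a $V$-algebra, $(A_\Theta)^H=A^H$ as vector spaces, and $(A_\Theta)_{\Theta'}=A_{\Theta+\Theta'}$.

(ii) The functor $A\mapsto A_\Theta$ is exact. It commutes with $c_0$-sums, with mapping cones, and with minimal tensor products by algebras carrying the trivial action.

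(iii) If $A$ is a $V'$-algebra on which $V$ acts through a continuous homomorphism $\vf:V\to V'$, then $A_\Theta=A_{\vf\Theta\vf^t}$.
\end{prop}

\begin{proof}
For a $\sigma$-representation $\pi$ of $F$, set
\begin{equation}
\label{iota}
\iota_\pi:A^H\to A^H\otimes M_{\dim\pi}(\C),\qquad a\mapsto\sum_{c\in F}a_c\otimes\pi(c).
\end{equation}
Since $\pi(c)^*=\sigma(c,c)\pi(-c)$, this map sends $\star$ and $\dagger$ to the ordinary product and involution. Taking homogeneous components gives $\max_c\|a_c\|\le\|\iota_\pi(a)\|\le\sum_c\|a_c\|$. Thus $(A^H,\star,\dagger)$ is a $C^*$-algebra, for a norm equivalent to the original one. A directed union of $C^*$-algebras has a unique $C^*$-norm.

(i) Each $\alpha_x$ preserves \eqref{twist}, so it is isometric for $\|.\|_\Theta$. The extended action is continuous because orbit maps are locally constant on $A^\infty$. The contraction $E_H$ of $A_\Theta$ maps the dense subspace $A^\infty$ onto the closed subspace $A^H$, so $(A_\Theta)^H=A^H$. The gradings are unchanged, and the last claim follows from \eqref{twist}.

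(ii) Taking $H$-fixed points is exact by averaging, twisting does not change the vector spaces, and inductive limits are exact. The other claims are checked on $H$-fixed points with \eqref{iota}.

(iii) Given $H'\subset V'$, choose adapted pairs $(H,G)$ and $(H',G')$ with $\vf(H)\subset H'$ and $\vf(G)\subset G'$. An element of $A^{H'}$ of degree $\xi+G'^\perp$ lies in $A^H$ and has degree $\vf^t\xi+G^\perp$ there. So the two $*$-algebra structures, and hence the two norms, agree on $\bigcup_{H'}A^{H'}$. This union is dense in $A_\Theta$, because $E_{H'}a\to a$ within $A^H$ for $a\in A^H$.
\end{proof}

\subsection{The regular action and the crossed product}

Let $V$ act on $C_0(V)$ by $\alpha_xf=f(\cdot+x)$.

\begin{lem}
\label{REG}
(i) $C_0(V/H)_\Theta$ is a $c_0$-sum of matrix algebras of size $[H^\#:H]^{1/2}$. The group $V$ permutes them transitively, with stabilizer $H^\#$.

(ii) Assume that $\Omega$ is injective. Then $K_1(C_0(V)_\Theta)=0$, $V$ acts trivially on $K_0(C_0(V)_\Theta)$, and the Haar integral identifies this group with
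$$
\bigcup_Ht_H\Z\subset\Z[1/p],\qquad t_H:=\vol(H)\,[H^\#:H]^{1/2}\in p^\Z.
$$
If $\Omega$ is an isomorphism, this group is infinite cyclic.
\end{lem}

\begin{proof}
(i) The functions supported in a given coset of $G$ form a graded ideal. For the trivial coset this ideal is spanned by the characters $c\in F$, and $c$ has degree $c$. It therefore deforms to the twisted group algebra of $(F,\sigma)$, whose irreducible representations were described above.

(ii) By (i), $C_0(V)_\Theta$ is an AF algebra. As $\Omega^t=-\Omega$, the range of $\Omega$ is dense. A class coming from $C_0(V/H)_\Theta$ is fixed by $H'^\#$ for all $H'\subset H$, hence by $H+\Omega\hat V=V$. So $K_0$ equals its coinvariants, which are the limit of the groups $K_0(C_0(V/H)_\Theta)_V\simeq\Z$. On each twisted group algebra above, the integral is $\vol(G)$ times the canonical trace. A minimal projection thus has integral $\vol(H^\#)[H^\#:H]^{-1/2}=t_H$. If $\Omega$ is an isomorphism and $H$ is small, then $H^\#=\Omega H^\perp$, and $t_H^2=\vol(H)\vol(\Omega H^\perp)$ does not depend on $H$.
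\end{proof}

Let $u_x$ be the canonical unitary multipliers of $A\rtimes V$. The dual action is given by $\hat\alpha_\lambda(u_x)=\overline{\langle x,\lambda\rangle}u_x$. The next property is the one by which Kasprzak defines his deformation \cite{Ka}; see also \cite{Ne} and \cite[Section 4.3]{GJ}.

\begin{lem}
\label{CP}
There is an isomorphism $\Phi:A_\Theta\rtimes V\to A\rtimes V$ which carries the dual action to $\lambda\mapsto{\rm Ad}(u_{\Theta^t\lambda})\circ\hat\alpha_\lambda$.
\end{lem}

\begin{proof}
Write $u(f)=\int f(x)u_x\,dx$ for $f$ locally constant and compactly supported. In either crossed product, the elements $a\,u(f)$ with $a\in A^\infty$ span a dense $*$-subalgebra. It is a directed union of crossed products by the finite groups $G/H$, so it has a unique $C^*$-norm. Choose an adapted pair such that $H$ fixes $a$ and $f$, and set
$$
\Phi(a\,u(f)):=\sum_{c\in F}a_c\,u_{\Theta c}\,u(f).
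$$
This makes sense since $\Theta G^\perp\subset H$, and does not depend on the pair. The same formula with $-\Theta$ gives the inverse.

Let $a$ and $b$ be homogeneous, with degrees represented by $\xi$ and $\eta$. Since $\alpha_{\Theta\xi}(b)=\sigma(\xi,\eta)b$, both $\Phi(au(f)\,bu(f'))$ and $\Phi(au(f))\Phi(bu(f'))$ equal
$$
\sigma(\xi,\eta)\int f(x)\,a\,\alpha_x(b)\,u_{x+\Theta\xi+\Theta\eta}\,u(f')\,dx.
$$
Likewise $\Phi((au(f))^*)$ and $\Phi(au(f))^*$ both equal $\sigma(\xi,\xi)u(f)^*a^*u_{-\Theta\xi}$. Finally, if $H$ is so small that $\lambda\in H^\perp$, then $\alpha_{\Theta^t\lambda}(a)=\langle\Theta\xi,\lambda\rangle a$. So ${\rm Ad}(u_{\Theta^t\lambda})\circ\hat\alpha_\lambda$ fixes $a\,u_{\Theta\xi}$, and it acts on $u(f)$ as the dual action does.
\end{proof}

\section{The Fr\'echet deformation and its optimal estimates}

From now on $V=\k^n$ and $\Theta\in M_n(\k)$. We first compute the exact cost of the deformation at one scale.

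\begin{prop}
\label{SCALE}
Let $\nu:=[H+\Theta H^\perp:H]$. Then $\|a\|_\Theta\le\nu^{1/2}\|a\|$ for all $a\in A^H$. The constant is attained for $A=C_0(V)_{-\Theta}$. More precisely, for this algebra the functional $a\mapsto a(0)$ has norm $\nu^{1/2}$ on $A^H$.
\end{prop}

\begin{proof}
The left kernel $F_l$ of $\sigma$ on $F$ has index $\nu$, and so does the right kernel $F_r$. Let $\pi(c)\delta_\eta=\sigma(c,\eta)\delta_{c+\eta}$ and $\lambda(c)\delta_\eta=\delta_{c+\eta}$ on $\ell^2(F/F_r)$. The column of index $\eta$ of the matrix $\iota_\pi(a)$ is also a column of $\sum_cb_c\otimes\lambda(c)$, where $b=\alpha_{\Theta^t\eta}(a)$. The map $b\mapsto\sum_cb_c\otimes\lambda(c)$ is a $*$-homomorphism for the undeformed product. So each of the $\nu$ columns has norm at most $\|a\|$, which gives the inequality.

Now let $A=C_0(V)_{-\Theta}$, so that $|a(0)|\le\|a\|_\Theta$. As in Lemma \ref{REG}, $A^H$ contains the twisted group algebra of $(F,\bar\sigma)$, on which $a(0)$ is the sum of the coefficients of $a$. Realize it in the regular $\bar\sigma$-representation $\pi$, with normalized trace ${\rm tr}$. Then $a(0)={\rm tr}(P^*a)$, where $P=\sum_c\pi(c)$. The entries of $P$ are $\bar\sigma(c-\eta,\eta)$. Hence $(PP^*)_{cc'}$ equals $|F|$ if $c-c'\in F_l$, and $0$ otherwise. Thus $PP^*$ is $|F|^2/\nu$ times a projection of rank $\nu$, and ${\rm tr}|P|=\nu^{1/2}$. A unitary $a$ with $P=a|P|$ satisfies $a(0)=\nu^{1/2}$.
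\end{proof}

Let $H_j=\varpi^j\CO^n$ and $E_j=E_{H_j}$. Put $\Delta_0=E_0$ and $\Delta_j=E_j-E_{j-1}$ for $j\ge1$. We define
$$
J^sa:=\sum_{j\ge0}q^{sj}\Delta_ja,\qquad\|a\|_{(s)}:=\sum_{j\ge0}q^{sj}\|\Delta_ja\|.
$$
The elements of $A$ for which all the norms $\|.\|_{(s)}$ are finite form a Fr\'echet space $A_{\rm reg}$, in which $A^\infty$ is dense. We write $|\Theta|$ for the largest absolute value of an entry of $\Theta$.

\begin{thm}
\label{CV}
Let $\k$ be any non-Archimedean local field, let $\Theta\in M_n(\k)$ have rank $r$, and let $\rho=\max(1,|\Theta|)$.

(i) We have $\|a\|_\Theta\le\rho^{r/2}\|a\|_{(r)}$ on $A^\infty$. For $0\le s<r$, no estimate $\|a\|_\Theta\le C\|a\|_{(s)}$ holds for all $A$.

(ii) For $s>r$ we have $\|a\|_\Theta\le C\|J^sa\|$ on $A^\infty$, with $C$ independent of $A$. If $\Omega$ is invertible, this fails for $s=r$.

(iii) $(A_\Theta)_{\rm reg}=A_{\rm reg}$, and $\star$, $\dagger$ extend to a Fr\'echet $*$-algebra structure on this space.

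(iv) If $|\Theta-\Theta'|\le1$, $s>n$ and $a\in A_{\rm reg}$, then
$$
\big|\,\|a\|_\Theta-\|a\|_{\Theta'}\big|\le\rho^{n/2}\,|\Theta-\Theta'|^{(s-n)/2}\,\|a\|_{(s)}.
$$
\end{thm}

\begin{proof}
Let $s_1,\dots,s_r$ be the absolute values of the nonzero elementary divisors of $\Theta$. The index of Proposition \ref{SCALE} for $H_j$ is $\nu_j=\prod_i\max(1,q^{2j}s_i)$. Thus $\nu_j^{1/2}\le\rho^{r/2}q^{rj}$, and $q^{-rj}\nu_j^{1/2}$ is a positive constant for large $j$.

(i) Apply Proposition \ref{SCALE} to each $\Delta_ja$. For optimality, use its second part and the bound $\|a\|_{(s)}\le2(j+1)q^{sj}\|a\|$ on $A^{H_j}$.

(ii) The first claim follows from (i), as $q^{sj}\|\Delta_ja\|\le2\|J^sa\|$. Suppose that the estimate holds for $s=r$ and $A=C_0(V)_{-\Theta}$. Then $\ell(a):=(J^{-r}a)(0)$ is bounded on $A$. By Fourier transform $A$ is the twisted group $C^*$-algebra of $(\hat V,\bar\sigma)$, which is an algebra of compact operators by the Stone-von Neumann theorem. So $V$ acts norm continuously on its dual, the trace class, and $\|\ell\circ\Delta_j\|\to0$. But Proposition \ref{SCALE} gives $\|\ell\circ\Delta_j\|\ge q^{-rj}(\nu_j^{1/2}-\nu_{j-1}^{1/2})$, which is a positive constant for large $j$.

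(iii) By Proposition \ref{SCALE} for $(A,\Theta)$ and for $(A_\Theta,-\Theta)$, the two families of norms on $A^\infty$ are equivalent. For any $V$-algebra $B$, the topology of $B_{\rm reg}$ is also given by the norms $\|b\|+\sup_jq^{sj}\|b-E_jb\|$. Its product is continuous because
$$
\|bb'-E_j(bb')\|\le2\|b-E_jb\|\,\|b'\|+2\|b\|\,\|b'-E_jb'\|.
$$
Apply this to $B=A_\Theta$.

(iv) Choose $j\ge0$ with $q^{-2j-2}<|\Theta-\Theta'|\le q^{-2j}$. The two bicharacters agree on $H_j^\perp$, so $\|E_ja\|_\Theta=\|E_ja\|_{\Theta'}$. As $E_j$ is a contraction of $A_\Theta$,
$$
0\le\|a\|_\Theta-\|E_ja\|_\Theta\le\rho^{n/2}\sum_{i>j}q^{ni}\|\Delta_ia\|\le\rho^{n/2}q^{-(s-n)(j+1)}\|a\|_{(s)}.
$$
The same holds for $\Theta'$, and the result follows.
\end{proof}

\begin{rmk}
The setting of \cite{GJ} is $n=2d$, ${\rm char}\,\k\ne2$ and $\sigma(\xi,\eta)=\Psi(\frac\theta2[\xi,\eta])$, where $[.,.]$ is the symplectic form and $\theta\in\CO$. Our $J$ and $A_{\rm reg}$ are then theirs. On $A^H$, their product and ours both have the form $\sum_{x,y\in V/H}m(x,y)\alpha_x(a)\alpha_y(b)$, with a summable kernel $m$ independent of $A$. Testing on characters shows that both kernels have Fourier transform $\sigma$, so the products agree. By uniqueness of the $C^*$-norm, $A_\Theta$ is their $A_\theta$. For $\theta\ne0$, their estimate with $J^{2d+1}$ thus holds with $J^s$ exactly when $s>2d$. The sufficiency of $s>2d$ can also be read from their proof.
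\end{rmk}

\section{\texorpdfstring{$K$-theory away from $p$}{K-theory away from p}}

In the rest of the paper, $C^*$-algebras are separable and ``graded'' means $\Z/2$-graded. An ungraded group is placed in degree $0$. We write $R_0=\Z[1/p]$. A $V$-module is \emph{smooth} if its elements have open stabilizers. This is the case for $K_*(A)=\varinjlim K_*(A^H)$.

We refer to \cite{Bl} for the universal coefficient theorem (UCT), the K\"unneth theorem, the Connes-Thom isomorphism and the Pimsner-Voiculescu sequences. The Kasparov category $KK^V$ is triangulated and has countable sums \cite{MN}. In an exact triangle $Z\to A\to Q\to$, we call $Z$ the fibre of $A\to Q$ and $Q$ the cone of $Z\to A$.

\subsection{The coinvariants}

\begin{prop}
\label{KAPPA}
There is an isomorphism $\kappa:K_*(A_\Theta)_V[1/p]\to K_*(A)_V[1/p]$, natural for equivariant $*$-homomorphisms.
\end{prop}

\begin{proof}
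The equivariant $*$-homomorphism \eqref{iota} induces a map
$$
(\iota_\pi)_*:K_*((A_\Theta)^H)_V[1/p]\to K_*(A^H)_V[1/p].
$$
Multiplying $\pi$ by the character $x\in G/H$ replaces $\iota_\pi$ by $\iota_\pi\circ\alpha_x$, which induces the same map. So all irreducible $\pi$ give the same map. Their dimension is a power of $p$, so there is a unique $\kappa$ with $(\iota_\pi)_*=\dim(\pi)\,\kappa$ for all $\pi$. Restriction and inflation of $\sigma$-representations show that these maps are compatible as the adapted pair varies. This defines $\kappa$ in the limit.

Let $\kappa'$ be the map obtained from $(A_\Theta,-\Theta)$, and let $\pi$ be irreducible. The composite of $\iota_{\bar\pi}$ and $\iota_\pi$ is $\iota_{\pi\otimes\bar\pi}$. The ordinary representation $\pi\otimes\bar\pi$ is a sum of characters. So this composite is unitarily equivalent to a direct sum of $\dim(\pi)^2$ automorphisms $\alpha_x$. Hence $\kappa\kappa'=1$, and by symmetry $\kappa'\kappa=1$.
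\end{proof}

\begin{lem}
\label{KK}
Deformation extends to a triangulated autoequivalence of $KK^V$. It commutes with countable sums and with exterior products by morphisms of $KK$. The map $\kappa$ is natural on $KK^V$.
\end{lem}

\begin{proof}
By \cite{Me,Th}, a split exact, homotopy invariant and stable functor from $V$-algebras to an additive category factors uniquely through $KK^V$. Applied to arrow categories, this shows that natural transformations factor as well. In view of Proposition \ref{DEF}, only stability has to be checked.

Let $e$ be a full invariant projection in the multiplier algebra of $B$. Multiplication by $e$ preserves the gradings, so $e$ is also a multiplier of $B_\Theta$, with corner $(eBe)_\Theta$. If $I$ is the ideal generated by this corner, then $I_{-\Theta}$ is an ideal of $B$ containing $eBe$. So the corner is full, and its inclusion is a $KK^V$-equivalence.
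\end{proof}

\subsection{The realization of modules}

In this subsection $\Omega$ is invertible. For a finite group, Meyer and Nadareishvili \cite{MNa} describe the equivariant bootstrap class by cyclotomic rings, after inverting the order of the group. Similar rings appear here, and we combine them with the usual procedure of attaching cells.

Let $R$ be the convolution ring $C_c(V,R_0)$ with a unit adjoined. Let $\eps:R\to R_0$ be the total mass and $e_H=\vol(H)^{-1}1_H$. A smooth $R_0[V]$-module $M$ is an $R$-module, and the kernel of $M\to M_V$ is $\bigcup_G\ker e_G=(\ker\eps)M$. In particular $M\mapsto M_V=\varinjlim e_GM$ is exact. Set
$$
\CR:=\{(r,r')\in R\times R:\eps(r)=\eps(r')\}.
$$
Two such modules $M,N$ with an isomorphism $M_V\simeq N_V$ give an $\CR$-module $\CF=M\times_{M_V}N$. It determines them, since
\begin{equation}
\label{recover}
M=\CF/(0\times\ker\eps)\CF,\qquad N=\CF/(\ker\eps\times0)\CF.
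\end{equation}

\begin{lem}
\label{DIM}
The ring $\CR$ has global dimension at most $2$. The module $R_0$, on which $\CR$ acts through $\eps$, has projective dimension at most $1$.
\end{lem}

\begin{proof}
The ring $R$ is the increasing union of the rings $R_0(1-e_{H_j})\times R_0[H_{-j}/H_j]$. Each is a finite product of cyclotomic Dedekind domains, and $\eps$ is the projection onto one factor. So $\CR$ is also an increasing union of finite products of Dedekind domains. By \cite{Be}, a countable direct limit of rings of global dimension at most $1$ has global dimension at most $2$. Finally, $R_0$ is a sequential limit of the projective modules $\CR(e_G,e_G)$.
\end{proof}

For a $V$-algebra $A$, consider the countable graded $\CR$-module
$$
\bK(A):=\big\{(x,y)\in K_*(A)[1/p]\times K_*(A_\Theta)[1/p]:\ [x]=\kappa[y]\big\},
$$
where brackets denote classes in the coinvariants. By Lemma \ref{KK}, $\bK$ is the kernel of a surjection between homological functors on $KK^V$. It is therefore homological, and it commutes with countable sums.

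We call \emph{cells} the algebras $P_H:=C_0(V/H)$ and $(P_H)_{-\Theta}$, and their suspensions. By Lemma \ref{REG} (i), the two modules attached to $P_H$ are $Re_H$ and $Re_{H^\#}$, and $\kappa$ is multiplication by a unit of $R_0$. Hence
\begin{equation}
\label{cells}
\bK(P_H)\simeq\CR(e_H,e_{H^\#}),\qquad\bK((P_H)_{-\Theta})\simeq\CR(e_{H^\#},e_H).
\end{equation}
These modules are projective. The generator $g_H$ of the first one has as first coordinate the class of the projection $1_H$.

\begin{lem}
\label{COVER}
Every graded submodule $\CN\subset\bK(A)$ is the image of $\bK(P)$ under a $KK^V$-morphism $P\to A$, where $P$ is a countable sum of cells.
\end{lem}

\begin{proof}
Let $\CN'$ be the sum of those images of cells which are contained in $\CN$. By countability, it suffices to show that each homogeneous $(x,y)\in\CN$ lies in $\CN'$. After suspending and multiplying by a power of $p$, we may assume that $x$ comes from $K_0(A^H)$.

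Restriction to $\C1_H\subset P_H$ gives an isomorphism $KK^V(P_H,A)\simeq KK^H(\C,A)$ \cite[(20)]{MN}. So there is $f:P_H\to A$ with $f_*g_H=(x,y_1)$ for some $y_1$. As $[y_1]=[y]$, we have $e_Gy_1=e_Gy$ for some $G$. Since $\Omega$ is invertible, there is $H'\subset H$ with $H'^\#\supset G$, and then $g_{H'}=(1,e_G)g_{H'}$. The same adjunction gives $t:P_{H'}\to P_H$ sending the class of $1_{H'}$ to that of $1_H$. Thus $t_*g_{H'}=(1,re_G)g_H$ for some $r\in R$ with $\eps(r)=1$, and
$$
(ft)_*g_{H'}=(1,re_G)(x,y_1)=(1,re_G)(x,y)\in\CN.
$$
So $\CN'$ contains an element $(x,y')$. Applying this argument to $(A_\Theta,-\Theta)$ and deforming back, we find an element $(x',y)\in\CN'$. For $G$ large we have $e_Gy'=e_Gy$, whence
$$
(x,y)=(1,e_G)(x,y')+(0,1-e_G)(x',y)\in\CN'.\qedhere
$$
\end{proof}

\begin{prop}
\label{QUOT}
Let $\CN\subset\bK(A)$ be a graded submodule of projective dimension at most $1$. There is a $KK^V$-morphism $A\to Q$ which induces an isomorphism $\bK(A)/\CN\simeq\bK(Q)$. If $A$ and $A_\Theta$ satisfy the UCT, so do $Q$ and $Q_\Theta$.
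\end{prop}

\begin{proof}
Set $Q^0=A$ and $\CN^0=\CN$. Given $\CN^j\subset\bK(Q^j)$ of projective dimension at most $1$, take $P\to Q^j$ as in Lemma \ref{COVER}, and let $Q^{j+1}$ be its cone. The kernel $\mathcal P$ of $\bK(P)\to\CN^j$ is projective. So the exact sequence
$$
0\to\bK(Q^j)/\CN^j\to\bK(Q^{j+1})\to\mathcal P\to0,
$$
whose last map has degree one, splits. Let $\CN^{j+1}$ be the image of a homogeneous splitting. It is projective, and $\bK(Q^j)/\CN^j\simeq\bK(Q^{j+1})/\CN^{j+1}$. Each $\CN^j$ is killed at the next step. So the homotopy colimit $Q$ of the $Q^j$ satisfies $\bK(Q)=\varinjlim\bK(Q^j)=\bK(A)/\CN$. Cells and their deformations are of type I, and the UCT passes to cones and countable sums.
\end{proof}

\begin{thm}
\label{AWAY}
Assume that $\Omega$ is invertible, and let $M,N$ be countable graded smooth $R_0[V]$-modules. There is a $V$-algebra $A$ with $K_*(A)[1/p]\simeq M$ and $K_*(A_\Theta)[1/p]\simeq N$ as $V$-modules if and only if $M_V\simeq N_V$.
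\end{thm}

\begin{proof}
Necessity is Proposition \ref{KAPPA}. Conversely, let $\CF=M\times_{M_V}N$. If $H$ fixes both coordinates of $z\in\CF$, then
$$
z=(e_H,e_{H^\#})z+(0,1-e_{H^\#})(e_{H^\#},e_H)z.
$$
By \eqref{cells}, $\CF$ is therefore a quotient of $\bK(P)$ for a countable sum of cells $P$. The kernel has projective dimension at most $1$ by Lemma \ref{DIM}. Proposition \ref{QUOT} gives $A$ with $\bK(A)\simeq\CF$, and we conclude by \eqref{recover}.
\end{proof}

\section{\texorpdfstring{The integral $K$-theory of the deformation}{The integral K-theory of the deformation}}

We now only assume that $\Omega\ne0$. A pair $(M,N)$ of countable graded Abelian groups is \emph{realizable} if $M\simeq K_*(A)$ and $N\simeq K_*(A_\Theta)$ for some $V$-algebra $A$. It is \emph{realizable with trivial actions} if moreover $V$ acts trivially on these two groups. We denote by $C_M$ a commutative $C^*$-algebra with $K_*(C_M)=M$, endowed with the trivial action.

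In characteristic zero, $V$ is a $\Q_p$-vector space and $\Theta$ is $\Q_p$-linear. We may then take $\k=\Q_p$, with $\Psi(x)=e^{2\pi ix}$ for $x\in\Z[1/p]$. In any characteristic, the alternating form $\Omega$ has a hyperbolic plane. So there is a linear map $\vf:V\to\k^2$ such that $\vf\Omega\vf^t$ is standard. By Proposition \ref{DEF} (iii), when \emph{constructing} examples we may assume that
\begin{equation}
\label{plane}
V=\k^2,\qquad\Omega(\xi_1,\xi_2)=(-\xi_2,\xi_1).
\end{equation}

\subsection{The case of characteristic zero}

Choose a basis of $V=\Q_p^n$ in which $\Omega$ has integer entries, for instance a Darboux basis. Let $\Gamma\subset V$ and $\Lambda\subset\hat V$ be the dense subgroups $\Z[1/p]^n$, with the discrete topology. We use the fact that $\Gamma$ is a lattice in $V\times\R^n$ to replace the $p$-adic cocycle by a real one. This lattice serves in \cite{LP2} to build projective modules. The last step below is the Connes-Thom argument used in the real case \cite{Ka,Ri2}.

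\begin{prop}
\label{GAMMA}
For every $V$-algebra $A$, we have $K_*(A_\Theta\rtimes\Gamma)\simeq K_*(A\rtimes\Gamma)$.
\end{prop}

\begin{proof}
The pairing $\langle x,\lambda\rangle e^{-2\pi it\cdot\lambda}$ identifies $(V\times\R^n)/\Gamma$ with $\hat\Lambda$. Let $\R^n$ act trivially on $A$. By Green's imprimitivity theorem \cite{Wi}, $A\rtimes\Gamma$ is Morita equivalent to $(A\otimes C(\hat\Lambda))\rtimes(V\times\R^n)$. Moreover $(A\otimes C(\hat\Lambda))\rtimes V=(A\rtimes V)\rtimes_{\hat\alpha}\Lambda$, as both have the same covariant representations. The Connes-Thom isomorphism gives
\begin{equation}
\label{thom}
K_*(A\rtimes\Gamma)\simeq K_{*+n}\big((A\rtimes V)\rtimes_{\hat\alpha}\Lambda\big),
\end{equation}
and the same holds for $A_\Theta$.

Put $D=A\rtimes V$. By Lemma \ref{CP}, $(A_\Theta\rtimes V)\rtimes\Lambda$ is the crossed product of $D$ by unitaries $w_\lambda$ implementing ${\rm Ad}(u_{\Theta^t\lambda})\circ\hat\alpha_\lambda$. The unitaries $v_\lambda=u_{-\Theta^t\lambda}w_\lambda$ implement $\hat\alpha_\lambda$ and satisfy $v_\lambda v_\mu=\sigma(\lambda,\mu)v_{\lambda+\mu}$. So this algebra is the twisted crossed product $D\rtimes_{\hat\alpha,\sigma}\Lambda$.

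On $\Lambda$, the cocycle $\sigma$ has the same commutator as $\omega(\lambda,\mu):=e^{\pi i\,\Omega\lambda\cdot\mu}$. The two are thus cohomologous \cite{Kl}, and we may replace $\sigma$ by $\omega$, which is a bicharacter of $\R^n$. Let $\R^n$ act through the dual action of $\hat\Lambda$. Then
$$
(D\rtimes_{\hat\alpha,\omega}\Lambda)\rtimes\R^n\simeq C_0(\R^n,D)\rtimes_\omega\Lambda,
$$
where $\lambda$ sends $h$ to $\hat\alpha_\lambda(h(\cdot-\lambda))$. On the right, the unitaries $\omega(\cdot,\lambda)v_\lambda$ implement the same action and form an ordinary representation of $\Lambda$. This algebra is therefore isomorphic to the untwisted one. By the Connes-Thom isomorphism, $K_*(D\rtimes_{\hat\alpha,\omega}\Lambda)\simeq K_*(D\rtimes_{\hat\alpha}\Lambda)$. We conclude by \eqref{thom}.
\end{proof}

\begin{lem}
\label{PV}
Let $\Gamma$ act on $B$. Assume that $K_*(B)$ is a $p$-primary torsion group on which $\Gamma$ acts trivially. Then $B\to B\rtimes\Gamma$ is an isomorphism in $K$-theory.
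\end{lem}

\begin{proof}
The inclusion $B\to B\rtimes\Z[1/p]$ for the first factor of $\Gamma$ is equivariant for the other factors. By induction, we may thus take $n=1$. For $\Gamma_j=p^{-j}\Z$, the Pimsner-Voiculescu sequence reads
$$
0\to K_i(B)\to K_i(B\rtimes\Gamma_j)\to K_{i+1}(B)\to0.
$$
The last map is given by the regular representation on $\ell^2(\Gamma_j,B)$, together with the projection onto the nonnegative indices. Restricted to $B\rtimes\Gamma_j$, this Kasparov cycle for $\Gamma_{j+1}$ splits along the cosets of $\Gamma_j$. Each of the $p$ summands is the cycle for $\Gamma_j$, composed with an automorphism of $B$ coming from $\Gamma$. So $\Gamma_j\subset\Gamma_{j+1}$ induces multiplication by $p$ on the right-hand terms, and their limit is zero.
\end{proof}

Our examples are built from noncommutative solenoids. Assume \eqref{plane}, and let $\CS=C^*(\Lambda)$, with $\alpha_x(w_\lambda)=\langle x,\lambda\rangle w_\lambda$ on the canonical unitaries. These unitaries span a dense subspace of $\CS_\Theta$, and $w_\lambda\star w_\mu=\sigma(\lambda,\mu)w_{\lambda+\mu}$. The dual action of $\hat\Lambda$ passes to $\CS_\Theta$ by functoriality. Hence $\CS_\Theta$ is the twisted group algebra $C^*(\Lambda,\sigma)$, a limit of rotation algebras.

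Below, $\vartheta$ stands for $0$ or $\Theta$. An element $g\in\Gamma$ acts on $\CS_\vartheta$ by an automorphism homotopic to the identity, through $w_\lambda\mapsto e^{2\pi it\,g\cdot\lambda}w_\lambda$ for $t\in[0,1]$. By density and smoothness, $V$ acts trivially on $K_*(\CS_\vartheta)$.

We use Elliott's theorem \cite{El}. For a torsion-free Abelian group and a cocycle with commutator $e^{2\pi i\beta}$, where $\beta$ is a real alternating form, it identifies the $K$-theory of the twisted group algebra with the exterior algebra of the group. The unit corresponds to $1$, and the canonical trace $\tau$ to the exterior exponential of $\beta$. Here this gives
$$
K_0(\CS_\vartheta)=\Z[1]\oplus R_0,\qquad K_1(\CS_\vartheta)=R_0^2,
$$
with $\tau(m,y)=m$ for $\vartheta=0$ and $\tau(m,y)=m+y$ for $\vartheta=\Theta$. Set $\epsilon_\vartheta(m,y)=m$.

\begin{lem}
\label{SOL}
Assume \eqref{plane}. There are a $V$-algebra $Z$ and $u,b\in KK^V(Z,\CS)$ with the following properties. Each $Z_\vartheta$ satisfies the UCT, the map $\epsilon_\vartheta u_{\vartheta*}:K_*(Z_\vartheta)[1/p]\to R_0$ is an isomorphism, and
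$$
\epsilon_\vartheta b_{\vartheta*}=c_\vartheta\,\epsilon_\vartheta u_{\vartheta*},\qquad\mbox{with }c_0=0\mbox{ and }c_\Theta\in R_0\setminus\{0\}.
$$
\end{lem}

\begin{proof}
The maps $\iota_\pi$ are unital and $(\tau\otimes{\rm tr})\circ\iota_\pi=\tau$. So $\kappa$ preserves $[1]$ and $\tau$. Let $x=(0,1)\in K_0(\CS)$. Then $\kappa^{-1}x$ is nonzero and has trace zero, which forces $c_\Theta:=\epsilon_\Theta(\kappa^{-1}x)\ne0$. The element
$$
\big(([1],[1]),\,(x,\kappa^{-1}x)\big)\in\bK(\CS)\oplus\bK(\CS)
$$
generates a submodule $\CN\simeq R_0$. By Lemma \ref{DIM}, Proposition \ref{QUOT} applies to it. Let $(u,b):Z\to\CS\oplus\CS$ be the fibre of the resulting morphism. It maps $\bK(Z)$ isomorphically onto $\CN$, and the claims follow from \eqref{recover}.
\end{proof}

Let $\CU=C_{R_0}$ and $\CT=C_{\Q_p/\Z_p}$. By the UCT, there is an exact triangle $\C\to\CU\to\CT\to$ in $KK$. If $K_*(A)=M$, the K\"unneth sequence is
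\begin{equation}
\label{kun}
0\to M_i\otimes\Q_p/\Z_p\to K_i(A\otimes\CT)\to M_{i+1}[p^\infty]\to0,
\end{equation}
where $[p^\infty]$ denotes the $p$-primary torsion subgroup. It splits since its first term is divisible. So $K_*(A\otimes\CT)\simeq T(M)$, where
$$
T(M)_i:=(M_i\otimes\Q_p/\Z_p)\oplus M_{i+1}[p^\infty].
$$

\begin{thm}
\label{CHAR0}
Let $\k$ have characteristic zero. A pair $(M,N)$ is realizable with trivial actions if and only if $M[1/p]\simeq N[1/p]$ and $T(M)\simeq T(N)$.
\end{thm}

\begin{proof}
\emph{Necessity.} The first isomorphism is Proposition \ref{KAPPA}. As $V$ acts trivially on the outer terms of \eqref{kun}, $g\mapsto\alpha_{g*}-1$ is a homomorphism from $V$ to ${\rm Hom}(M_{i+1}[p^\infty],M_i\otimes\Q_p/\Z_p)$. It vanishes, because $V$ is divisible and $M_{i+1}[p^\infty]$ is a torsion group. So $V$ acts trivially on $K_*(A\otimes\CT)$, and likewise on $K_*(A_\Theta\otimes\CT)$. Lemma \ref{PV} and Proposition \ref{GAMMA} give
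$$
T(M)\simeq K_*((A\otimes\CT)\rtimes\Gamma)\simeq K_*((A_\Theta\otimes\CT)\rtimes\Gamma)\simeq T(N).
$$

\emph{Sufficiency.} Assume \eqref{plane}, and let $X=C_{M[1/p]}$ and $Y=C_{T(M)}$. Tensor the triangle $\C\to\CU\to\CT\to$ with $C_M$ and with $C_N$. By the hypotheses and the UCT, $C_M$ and $C_N$ are the fibres of two morphisms $\phi_0,\phi_\Theta\in KK(X,Y)$. The prime $p$ is invertible in $KK(X,X)$, and the other primes are invertible in $KK(Y,Y)$. So $KK(X,Y)$ is a $\Q$-vector space. With the notations of Lemma \ref{SOL}, let $\psi=c_\Theta^{-1}(\phi_\Theta-\phi_0)$, so that $\phi_\vartheta=\phi_0+c_\vartheta\psi$. We define $A$ as the fibre of
$$
f:=\phi_0\otimes u+\psi\otimes b\in KK^V(X\otimes Z,\,Y\otimes\CS).
$$
By Lemma \ref{KK}, $A_\vartheta$ is the fibre of $f_\vartheta=\phi_0\otimes u_\vartheta+\psi\otimes b_\vartheta$.

Fix $\vartheta$ and $g\in\Gamma$, and pass to $KK^\Z$ by letting $\Z$ act through $g$. If $C$ carries the trivial action, then $KK^\Z(B,C)=KK(B\rtimes\Z,C)$, and we have the Pimsner-Voiculescu sequence
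\begin{equation}
\label{pv}
KK_1(B,C)\to KK^\Z(B,C)\to KK(B,C)\xrightarrow{1-\alpha_g^*}KK(B,C).
\end{equation}
By the UCT, $\epsilon_\vartheta$ lifts to $KK(\CS_\vartheta,\C)$. As $\alpha_g$ is homotopic to the identity, it lifts further to some $\epsilon\in KK^\Z(\CS_\vartheta,\C)$.

For any Abelian group $L$, we have ${\rm Ext}_\Z(L,R_0)={\rm Ext}_{R_0}(L[1/p],R_0)$. So the UCT gives $KK_1(Z_\vartheta,\CU)=0$ and $KK(Z_\vartheta,\CU)={\rm Hom}(K_0(Z_\vartheta),R_0)$. By \eqref{pv}, an element of $KK^\Z(Z_\vartheta,\CU)$ is then determined by its effect on $K_0$. Hence $\epsilon b_\vartheta=c_\vartheta\,\epsilon u_\vartheta$ after composition with $\C\to\CU$. Since $X\to X\otimes\CU$ is a $KK$-equivalence, $1_X\otimes\epsilon b_\vartheta=c_\vartheta(1_X\otimes\epsilon u_\vartheta)$. It follows that, in $KK^\Z$,
$$
(1_Y\otimes\epsilon)\circ f_\vartheta=\phi_\vartheta\circ(1_X\otimes\epsilon u_\vartheta).
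$$

The $K$-theory of the cone of $\epsilon$ is an $R_0$-module, and that of the cone of $\epsilon u_\vartheta$ is a $p$-primary torsion group. By the K\"unneth theorem, $1_Y\otimes\epsilon$ and $1_X\otimes\epsilon u_\vartheta$ are thus isomorphisms in $K$-theory. Complete the commutative square to a morphism of triangles. By the five lemma, $K_*(A_\vartheta)$ is $\Z$-equivariantly isomorphic to the $K$-theory of the fibre of $\phi_\vartheta$, which carries the trivial action. Thus $K_*(A)\simeq M$, $K_*(A_\Theta)\simeq N$, and every $g\in\Gamma$ acts trivially on both. By density and smoothness, so does $V$.
\end{proof}

\subsection{The case of positive characteristic}

Let $\k=\mathbb F_q((\varpi))$ and $\zeta=e^{2\pi i/p}$. The new feature is that a continuous additive map need not be $\k$-linear.

\begin{lem}
\label{WILD}
(i) There is a $V$-algebra $B$ with $K_*(B)=\Z$ and $K_*(B_\Theta)=R_0$, such that $V$ acts trivially on both groups.

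(ii) There is a $V$-algebra $B'$ with $K_*(B')=\Z[\zeta]$ and $K_*(B'_\Theta)=0$, such that some $g\in V$ acts on $K_0(B')$ as multiplication by $\zeta$.
\end{lem}

\begin{proof}
Assume \eqref{plane}. Partition $\Z$ into infinitely many sets, each unbounded above and below. Let $s(j)>j$ be the successor of $j$ in its own set, and define
$$
S:\k\to\k,\qquad\sum a_j\varpi^j\mapsto\sum a_j\varpi^{s(j)}.
$$
This map is additive and injective, with dense range. Since $|Sx|\le q^{-1}|x|$, it is continuous and $S-1$ is invertible. Let $\Xi(\xi_1,\xi_2)=(0,S\xi_1)$ and $\Omega'=\Xi-\Xi^t$. Then $\Omega'(\xi_1,\xi_2)=(-S^t\xi_2,S\xi_1)$. So $\Omega'$ is injective and $\Omega'-\Omega$ is invertible.

(i) Set $B=C_0(V)_{\Xi-\Theta}$, so that $B_\Theta=C_0(V)_\Xi$. By Lemma \ref{REG} (ii), both actions on $K$-theory are trivial and $K_*(B)=\Z$. It remains to compute $t_{H_m}$ for $\Xi$. Let $l_m$ be the number of sets of the partition which meet $[-m,m)$. There are $2m-l_m$ integers $j\ge-m$ with $s(j)<m$. So the image of $S:\varpi^{-m}\CO\to\k/\varpi^m\CO$ has $q^{2m-l_m}$ elements. By duality the same holds for $S^t$. Hence $t_{H_m}=q^{-l_m}\to0$, and $K_*(B_\Theta)=R_0$.

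(ii) The map $\Omega'$ is not onto. Otherwise it would be an isomorphism by the open mapping theorem, and $K_0(B_\Theta)$ would be cyclic. Choose $\chi\in\hat V$ with $\Omega\chi\notin\Omega'\hat V$. It has order $p$, so we may view it as a surjection $V\to\Z/p$. Let $V'=V\times\Z/p$, $\vf_0(x)=(x,0)$ and $\vf(x)=(x,\chi(x))$. Let $V$ act through $\vf$ on the $V'$-algebra $\tilde B=B\otimes C(\Z/p)$. By Proposition \ref{DEF},
$$
\tilde B_\Theta=C_0(V')_{\Xi'},\qquad\Xi'=\vf_0(\Xi-\Theta)\vf_0^t+\vf\Theta\vf^t.
$$
The $V$-component of $(\Xi'-\Xi'^t)(\xi,i)$ is $\Omega'\xi+i\Omega\chi$. It vanishes only for $(\xi,i)=0$. So by Lemma \ref{REG} (ii), the integral embeds $K_*(\tilde B_\Theta)$ in $R_0$.

The equivariant map $B\to\tilde B$, $a\mapsto a\otimes1$, multiplies integrals by a power of $p$. As $K_0(B_\Theta)=R_0$, its deformation is an isomorphism in $K$-theory. Before deformation, it induces the diagonal embedding $\Z\to\Z[\Z/p]$, whose cokernel is $\Z[\zeta]$. We take for $B'$ its cone.
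\end{proof}

\begin{thm}
\label{CHARP}
Let $\k$ have characteristic $p$.

(i) A pair $(M,N)$ is realizable with trivial actions if and only if $M[1/p]\simeq N[1/p]$.

(ii) Every pair of countable graded $\Z[\zeta]$-modules is realizable.
\end{thm}

\begin{proof}
(i) Necessity is Proposition \ref{KAPPA}. For the converse, assume \eqref{plane}. Let $B^0$ be the algebra of Lemma \ref{WILD} (i). Apply the same lemma to $-\Theta$ and deform by $-\Theta$. This gives $B^1$ with $K_*(B^1)=R_0$ and $K_*(B^1_\Theta)=\Z$, the actions being trivial. We have $\bK(B^0\oplus B^1)\simeq R_0^2$. Proposition \ref{QUOT}, applied to the diagonal, yields morphisms $h^i:B^i\to Q$ which are isomorphisms on $\bK$.

Let $X=C_{M[1/p]}$. Choose $\lambda_M\in KK(C_M,X)$ and $\lambda_N\in KK(C_N,X)$ which induce isomorphisms in $K$-theory after inverting $p$. Let $A$ be the fibre of
$$
(\lambda_M\otimes h^0,\ \lambda_N\otimes h^1):(C_M\otimes B^0)\oplus(C_N\otimes B^1)\to X\otimes Q.
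$$
In $K$-theory this is a map $M\oplus N[1/p]\to M[1/p]$ of trivial $V$-modules, whose second component is an isomorphism. After deformation it is a map $M[1/p]\oplus N\to M[1/p]$ of trivial $V$-modules, whose first component is an isomorphism. The groups $K_*(A)$ and $K_*(A_\Theta)$ are the two kernels, which are isomorphic to $M$ and $N$.

(ii) By direct sums, suspension and the symmetry $\Theta\leftrightarrow-\Theta$, it suffices to realize $(M,0)$ with $M$ in degree $0$. As $\Z[\zeta]$ is a Dedekind domain, $M$ has a resolution $0\to L_1\to L_0\to M\to0$ by countable projective modules. Adding a free module of countably infinite rank to both, we may assume that they are free. Each element of $\Z[\zeta]$ is induced on $K_0(B')$ by an integral polynomial in $\alpha_g\in KK^V(B',B')$. So $L_1\to L_0$ is induced by a $KK^V$-morphism between countable sums of copies of $B'$. Its cone realizes $(M,0)$.
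\end{proof}

\subsection{\texorpdfstring{Finitely generated $K$-theory}{Finitely generated K-theory}}

For finitely generated groups, the preceding results combine into a classification with no hypothesis on the action.

\begin{thm}
\label{MAIN}
Let $\k$ be a non-Archimedean local field, let $\Theta\in M_n(\k)$ with $\Theta\ne\Theta^t$, and let $M,N$ be finitely generated graded Abelian groups.

(i) In characteristic zero, $(M,N)$ is realizable if and only if $M\simeq N$.

(ii) In characteristic $p$, $(M,N)$ is realizable if and only if there are isomorphisms of graded groups $M[1/p]\simeq D\oplus M'$ and $N[1/p]\simeq D\oplus N'$, where $M'$ and $N'$ are graded $\Z[\zeta]$-modules.

(iii) In characteristic $2$, every pair of countable graded Abelian groups is realizable.
\end{thm}

\begin{proof}
(i) The trivial action on $C_M$ realizes $(M,M)$. Conversely, let $A$ realize $(M,N)$. The divisible group $V$ acts trivially on each finite group $M/mM$, hence on $M$. The same holds for $N$, so Theorem \ref{CHAR0} applies. Now $M_i[1/p]$ determines the rank of $M_i$ and its torsion prime to $p$. The group $M_i[p^\infty]$ is the quotient of $T(M)_{i+1}$ by its maximal divisible subgroup. Hence $M\simeq N$.

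(ii) Let $A$ realize $(M,N)$. The image $W$ of $V$ in ${\rm Aut}(M)$ is an Abelian group killed by $p$. It is finite, since torsion subgroups of $GL_m(\Z)$ are finite. The ring $R_0[W]$ is the product of $R_0$ and of copies of $R_0[\zeta]$. So $M[1/p]=M_V[1/p]\oplus M'$ with $M'$ a $\Z[\zeta]$-module. The same holds for $N$, and Proposition \ref{KAPPA} gives the condition.

Conversely, assume the condition. In each degree, $M'$ has rank divisible by $p-1$, and its torsion subgroup is a $\Z[\zeta]$-module. By the structure theorem for finitely generated Abelian groups, $M\simeq M^0\oplus M^1$, where $M^0[1/p]\simeq D$ and $M^1$ is the sum of a free $\Z[\zeta]$-module and of the torsion subgroup of $M'$. Decompose $N$ in the same way. Theorem \ref{CHARP} realizes $(M^0,N^0)$ and $(M^1,N^1)$, and we take the direct sum.

(iii) This is Theorem \ref{CHARP} (ii), since $\Z[\zeta]=\Z$.
\end{proof}

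\begin{rmk}
In (i), finite generation is needed on both sides, even for trivial actions. By Theorem \ref{CHAR0}, an algebra with $(K_0,K_1)=(\Z,0)$ can deform to one with $(K_0,K_1)=(\Z[1/p],\Q_p/\Z_p)$. For free groups, the condition in (ii) says that the ranks are congruent modulo $p-1$ in each degree.
\end{rmk}

\begin{rmk}
We do not classify the pairs of integral $V$-modules $(K_*(A),K_*(A_\Theta))$ with nontrivial actions. Propositions \ref{KAPPA} and \ref{GAMMA} still constrain such pairs, but a classification would also have to decide which smooth $V$-modules are $K$-groups of $V$-algebras in the first place.
\end{rmk}

\end{document}
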